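\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}

\title[Quantum walks on supersingular isogeny graphs]{Equidistribution of quantum walks on supersingular isogeny graphs}
\author{Claude}
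\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quantum walk proposed by Booher et al.\ for sampling supersingular elliptic curves in characteristic $p$ has asymptotically uniform output, whatever the starting curve. The total variation distance is $O(p^{-1/4+\eps})$. Under the Lindel\"of hypothesis, the optimal exponent is $1/3$; the exponent $1/2$ suggested by random eigenvectors is false unconditionally. We deduce, with no unproved hypothesis, a polynomial-time quantum sampler of nearly uniform curves whose security reduces to the average-case endomorphism ring problem. The main input is a sharp bound for the quantum variance of Hecke eigenvectors against arbitrary observables, obtained from theta functions and the geometry of numbers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
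The problem of hard supersingular curves (see \cite[\S1]{B}) asks for an efficient way to generate a uniformly random supersingular elliptic curve in large characteristic $p$ without learning anything that helps to compute its endomorphism ring. A long random walk on an isogeny graph has the right distribution, because the graph is Ramanujan \cite{P}, but it hands its user a path back to the starting curve.

Booher et al.\ \cite{B} proposed to use a quantum walk, which records no path. Started at the curve $x$, it returns the curve $y$ with probability
\begin{equation}\label{eq:P}
P(x,y)=\sum_{\psi}\psi(x)^2\psi(y)^2,
\end{equation}
where $\psi$ runs over an orthonormal basis of Hecke eigenvectors. This expression is quartic in the eigenvectors, and the Ramanujan bound does not control it. The question of whether $P(x,\cdot)$ is close to uniform was left open in \cite{B}. It was taken up by Doliskani \cite{D}, who had to assume that the distance between any two of these distributions stays bounded away from $1$.

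In this article we answer the question affirmatively. We also determine the spectral gap of $P$, and we identify an arithmetic bias that limits the rate of equidistribution.

\subsection{Setup and notation}\label{sec:setup}
Let $p$ be a large prime and $\X\subseteq\mathbb F_{p^2}$ the set of supersingular $j$-invariants. For $x\in\X$, let $E_x$ be the corresponding curve over $\overline{\mathbb F}_p$, and put
\[
w_x:=\tfrac12\#\operatorname{Aut}(E_x),\qquad N:=\#\X,\qquad M:=\frac{p-1}{12},\qquad \mu(x):=\frac1{Mw_x}.
\]
Then $\mu$ is a probability measure. Since $w_x=1$ with at most two exceptions, $\mu$ is within $O(1/p)$ of the uniform measure.

Let $r_{xy}(n)$ be the number of isogenies $E_x\to E_y$ of degree $n$. The symmetrized Brandt matrices
\[
A_n(x,y):=\frac{r_{xy}(n)}{2\sqrt{w_xw_y}}
\]
commute with one another. Let $\F$ be the set of normalized newforms $f=\sum a_f(n)q^n$ of weight $2$ on $\Gamma_0(p)$. By Eichler's theorem (see \cite{Gr}), $\ell^2(\X)$ has a real orthonormal basis $\psi_0=\sqrt\mu$, $\psi_f$ ($f\in\F$), unique up to signs, with
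\[
A_n\psi_f=a_f(n)\psi_f,\qquad A_n\psi_0=\sigma(n)\psi_0,\qquad \sigma(n):=\sum_{d\mid n,\ p\nmid d}d .
\]
This is the basis in \eqref{eq:P}. The matrix $P$ is symmetric, stochastic and positive semidefinite. Its row $P(x,\cdot)$ is the law obtained by measuring the state $|x\rangle$ in the Hecke eigenbasis and then in the standard basis. It is also the long-time average of $|e^{itH}(x,\cdot)|^2$ for any real linear combination $H$ of the $A_n$ having simple spectrum.

We normalize $L$-functions to have center $1/2$, and set
\[
\LL:=1+\max_{f\in\F}|L(\tfrac12,f)|.
\]
The convexity bound gives $\LL\ll p^{1/4+\eps}$, and the Lindel\"of hypothesis asserts that $\LL\ll p^\eps$. Implied constants may always depend on $\eps>0$ and on the fixed parameter $\eta$ that appears below.

\subsection{Main result}
Write
\[
d(x):=\frac12\sum_{y\in\X}\Big|P(x,y)-\frac1N\Big|.
\]

\begin{theorem}[Equidistribution of the quantum walk]\label{thm:main}
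For every $x\in\X$,
\begin{equation}\label{eq:upper}
d(x)\ll p^{-1/3+\eps}\LL^{1/3}\ll p^{-1/4+2\eps}.
\end{equation}
If $p\equiv3\pmod4$, so that $1728\in\X$, then
\begin{equation}\label{eq:lower}
d(1728)\gg p^{-1/3-\eps}\LL^{-1/3}\gg p^{-5/12-2\eps}.
\end{equation}
\end{theorem}

\begin{remark}
Under the Lindel\"of hypothesis, the theorem gives $\max_x d(x)=p^{-1/3+o(1)}$ for $p\equiv3\pmod 4$. We do not determine the exponent unconditionally. The lower bounds in this paper use Siegel's theorem and are ineffective.
\end{remark}

\begin{remark}
If the $\psi_f$ were random vectors, then $NP(x,y)$ would be an average of about $p$ independent terms, and one would expect $d(x)=p^{-1/2+o(1)}$. The estimate \eqref{eq:lower} refutes this for the usual starting curve. The proof shows that the walk favors curves that are $n$-isogenous to their Frobenius conjugates for small primes $n\equiv1\pmod4$.
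\end{remark}

\subsection{The spectral gap}
In the $L^2$ sense we obtain sharp exponents without hypotheses.

\begin{theorem}\label{thm:gap}
The second largest eigenvalue of $P$ is $p^{-1/2+o(1)}$, and
\[
\max_{x\in\X}\ N\sum_{y\in\X}\Big(P(x,y)-\frac1N\Big)^2=p^{-1/2+o(1)}.
\]
\end{theorem}

The quadratic form attached to $P$ is $\Psi\mapsto\sum_\psi\langle\psi,\Psi\psi\rangle^2$. The first assertion is therefore an optimal quantum variance bound that holds for all observables $\Psi$ at once.

\subsection{Sampling hard curves}\label{sec:sampler}
To measure in the Hecke eigenbasis one must tell the newforms apart using few primes, which is known to be possible only under the generalized Riemann hypothesis (GRH). The following form of the walk avoids this. Let $\mathcal P$ be the set of primes in $(R,2R]$, where $R=(\log p)^A$. Given $x\in\X$, choose $t\in\{\pm\frac18\}^{\mathcal P}$ uniformly at random, apply
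\[
U_t:=\exp\Big(i\sum_{\ell\in\mathcal P}t_\ell\,\ell^{-1/2}A_\ell\Big)
\]
to $|x\rangle$, and measure. The outcome is $y$ with probability $P_t(x,y):=|U_t(y,x)|^2$.

\begin{theorem}\label{thm:sampler}
For each $\eta>0$ there exists $A$ such that the following hold for all large $p$ and all $x\in\X$.
\begin{enumerate}[(i)]
\item A quantum circuit, constructible in time $(\log p)^{O(1)}$, prepares $U_t|x\rangle$ and resets its work registers, with total error at most $p^{-10}$.
\item We have $\sum_y|\E_tP_t(x,y)-P(x,y)|\ll p^{-1/2+\eta}$.
\item For every function $a(t,y)$ with values in $[0,1]$,
\[
\E_t\sum_yP_t(x,y)\,a(t,y)\le 3\Big(\E_t\frac1N\sum_ya(t,y)\Big)^{1/2}+O(p^{-1/2+\eta}).
\]
\end{enumerate}
\end{theorem}

Take $\eta<1/6$. By (ii), the output satisfies \eqref{eq:upper}. By (i), the user is left with nothing but $t$ and $y$. Now let $a(t,y)$ be the probability that some algorithm computes $\operatorname{End}(E_y)$ from $t$, $y$ and any fixed information about $E_x$. If it succeeds on the output of the sampler with probability $\delta\ge p^{-1/3}$, then by (iii) it succeeds on a uniformly random curve with probability $\gg\delta^2$.

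\begin{remark}
This guarantee concerns a user who actually runs the circuit. We do not address the further problems raised in \cite{B} of certifying that the circuit was run, or of constructing a classical sampler or a hash function. Nor do we show that any single $A_\ell$ has simple spectrum.
\end{remark}

\subsection{Outline of the proofs}
Let $\Psi$ have mean zero. The numbers $\langle\psi_f,\Psi\psi_f\rangle$ are, up to normalization, the spectral coefficients of a weight $2$ cusp form $\Theta$, obtained by averaging quaternary theta series against $\Psi$. We cut a fundamental domain at a height $1/Z$.

Below the cut, we factor $\Theta$ into bounded unary theta functions and forms of weight $3/2$, whose norms are given by the Rallis inner product formula. Above the cut, the Fourier coefficients of $\Theta$ count curves with a short isogeny to their conjugate, and we estimate them directly. Three choices of $Z$ give Theorem \ref{thm:gap}, \eqref{eq:upper} and \eqref{eq:lower}. For Theorem \ref{thm:sampler}, we show that small primes separate all but $O(p^\eta)$ newforms, and that these exceptions carry little mass.

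\subsection{Related work}
Limiting distributions of quantum walks go back to \cite{AAKV}; matrices such as $P$ are called average mixing matrices in \cite{Go}. Kane, Sharif and Silverberg \cite{KSS} used Hecke eigenstates in a scheme for quantum money. The work closest to ours is that of Mamah, Doliskani and Jao \cite{MDJ}. They prove a delocalization estimate for the $\psi_f$ and deduce the security of a version of the sampler of \cite{B}, whose running time is polynomial under GRH. To our knowledge, it was not previously known that $d(x)\to0$, even under GRH.

The use of products of unary and ternary theta functions, together with the Rallis formula, to study quantum variance is due to Nelson \cite{N1,N2}, who treats fixed observables. Proposition \ref{prop:fourth} and its proof are due to Khayutin, Nelson and Steiner \cite{KNS}; we include the short argument needed in our case. Lemma \ref{lem:pairs} is a form of Linnik's basic lemma (cf.\ \cite{ELMV}), and Lemma \ref{lem:sep} follows the method of Duke and Kowalski \cite{DK}.

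\section{Preliminaries}

\subsection{Newforms}
Write $z=u+iv$, $q=e(z)=e^{2\pi iz}$, $\lambda_f(n):=a_f(n)/\sqrt n$ and $\kappa_f:=a_f(p)=\pm1$. Then $|\lambda_f(\ell)|\le2$ for primes $\ell$, and $a_f(pn)=\kappa_fa_f(n)$. The Fricke involution $W:z\mapsto-1/pz$ acts by $f|W=-\kappa_ff$. Set
\[
D_f(s):=\sum_{k\ge1}\frac{\lambda_f(k^2)}{k^s}=\frac{L(s,\sym^2f)}{(1-p^{-2s})\zeta(2s)} .
\]
The Rankin--Selberg method and \cite{HL} give
\begin{equation}\label{eq:norm}
\|f\|^2:=\int_{\Gamma_0(p)\backslash\mathbb H}|f|^2\,du\,dv=\frac{p^2-1}{48\pi p}D_f(1),\qquad p^{-\eps}\ll D_f(1)\ll p^\eps .
\end{equation}
Iwaniec and Michel \cite{IM} proved that $\sum_f|L(s,\sym^2f)|^2\ll p^{1+\eps}|s|^{O(1)}$ on $\Re s=1/2$. On $\Re s=5/4$ each $L(s,\sym^2f)$ is $O(1)$. Complex interpolation between $\ell^2(\F)$ and $\ell^\infty(\F)$ yields
\begin{equation}\label{eq:D4}
\sum_f|D_f(s)|^4\ll p^{1+\eps}|s|^{O(1)}\qquad(\Re s=7/8).
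\end{equation}

\subsection{Maximal orders}
Let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. A superscript $0$ denotes elements of trace zero. The ring $O_x:=\operatorname{End}(E_x)$ is a maximal order in $B$. Its elements of norm divisible by $p$ form a two-sided ideal $\PP_x$, with
\[
O_x/\PP_x\cong\mathbb F_{p^2},\qquad \PP_x^2=pO_x,\qquad \tr O_x=\Z,\qquad \tr\PP_x=p\Z .
\]
For the Euclidean structure defined by $\nr$, the covolume of $O_x$ is $p/4$. Hence those of $O_x^0$ and $\PP_x^0$ are $p/2$ and $p^2/2$. We give $\PP_x^0$ the integer-valued form $Q:=\nr/p$, for which its covolume is $\sqrt p/2$. Put
\[
s_n(x):=r_{xx}(pn),\qquad \rho_n(x):=\#\{\alpha\in\PP_x^0:Q(\alpha)=n\},\qquad \delta_x:=\min_{0\ne\gamma\in O_x^0}\nr\gamma .
\]
An element of norm $pn$ has trace divisible by $p$ and of size at most $2\sqrt{pn}$. Thus
\begin{equation}\label{eq:srho}
s_n=\rho_n\qquad(n<p/4).
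\end{equation}
A packing argument gives $r_{xx}(n),\,s_n(x)\ll n^2$ for all $n$.

The functions $\varphi_f:=\psi_f/\sqrt\mu$ are orthonormal in $L^2(\mu)$, whose norm we denote by $\|\cdot\|$. The spectral decompositions of $A_n$ and $A_{pn}$ read
\begin{equation}\label{eq:pretrace}
\begin{split}
\tfrac12M\,r_{xx}(n)&=\sigma(n)+\sum_fa_f(n)\varphi_f(x)^2,\\
\tfrac12M\,s_n(x)&=\sigma(n)+\sum_f\kappa_fa_f(n)\varphi_f(x)^2 .
\end{split}
\end{equation}

\subsection{Counting in one order}
\begin{lemma}\label{lem:conic}
For a positive-definite integer-valued ternary quadratic form, any affine plane contains $O(n^\eps)$ representations of $n$.
\end{lemma}
\begin{proof}
We may assume that there are at least three; they are not collinear. The lattice points of the plane then form a coset $\beta+\Lambda$, where $\beta$ represents $n$ and $\Lambda$ has a basis on which the form is $O(n)$. In this basis our equation has integer coefficients $O(n)$ and definite quadratic part. Completing squares embeds its solutions among those of $a^2+db^2=k$, for some positive integers $d,k\ll n^{O(1)}$. The divisor bound finishes the proof.
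\end{proof}

We will use several times the identity
\begin{equation}\label{eq:comm}
\nr(\alpha\beta-\beta\alpha)=4\nr(\alpha)\nr(\beta)-\tr(\alpha\beta)^2\qquad(\alpha,\beta\in B^0).
\end{equation}
This quantity is positive when $\alpha$ and $\beta$ are linearly independent.

\begin{lemma}\label{lem:count}
For $x\in\X$ and $n,Y\ge1$,
\begin{enumerate}[(i)]
\item $\sum_{n\le Y}\rho_n(x)\ll Y^{1/2}+Y\delta_x^{-1/2}+Y^{3/2}p^{-1/2}$,
\item $\rho_n(x)\ll n^\eps\big(1+(n\delta_x/p)^{1/2}\big)$,
\item $\sum_{n\le Y}r_{xx}(n)^2\ll Y^{1+\eps}(1+Y/p)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $m_1\le m_2\le m_3$ be the successive minima of $Q$ on $\PP_x^0$, so that $m_1\ge1$ and $m_1m_2m_3\asymp p$. If $\alpha,\beta\in\PP_x^0$, then $(\alpha\beta-\beta\alpha)/p\in O_x^0$. Hence $\delta_x\le4m_1m_2$ by \eqref{eq:comm}. The sum is $\ll\prod_i(1+\sqrt{Y/m_i})$, which gives the claim.

(ii) Let $\gamma\in O_x^0$ have norm $\delta_x$. If $Q(\alpha)=n$, then $\tr(\alpha\gamma)$ is a multiple of $p$ of size at most $2\sqrt{pn\delta_x}$. Apply Lemma \ref{lem:conic} to each possible value.

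(iii) Commutators in $O_x$ lie in $\PP_x$, so $p$ divides \eqref{eq:comm} for $\alpha,\beta\in O_x^0$. The first two minima of $\nr$ on $O_x^0$ therefore have product at least $p/4$. As in (i), the number of $\alpha\in O_x^0$ with $\nr\alpha\le4Y$ is
\[
\ll Y^{1/2}+Yp^{-1/2}+Y^{3/2}p^{-1}\ll Y^{1/2}(1+Y/p).
\]
Write elements of $O_x$ as $(a+\alpha)/2$ with $a\in\Z$ and $\alpha\in O_x^0$. We must count solutions of $a^2+\nr\alpha=b^2+\nr\beta\le4Y$. If $\nr\alpha\ne\nr\beta$, then $(\alpha,\beta)$ determines $(a,b)$ up to $O(Y^\eps)$ choices. If $\nr\alpha=\nr\beta$, then there are $O(Y^{1/2})$ choices for $(a,b)$, and $\tr(\alpha\beta)\equiv\pm2\nr\alpha\pmod p$. Lemma \ref{lem:conic} then leaves $O(Y^\eps(1+Y/p))$ choices of $\beta$ for each $\alpha$.
\end{proof}

\subsection{Counting on average}
Let $H$ denote the Hurwitz class number. By Eichler's embedding formula \cite[\S1]{Gr}, the sum
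\[
\sum_x\frac{\#\{\alpha\in O_x^0:\nr\alpha=D\}}{2w_x}
\]
is at most $H(4D)$, and it equals $H(4D)/2$ if $p$ exactly divides $D$. Since $D^{1/2-\eps}\ll H(4D)\ll D^{1/2+\eps}$, we obtain
\begin{equation}\label{eq:eichler}
\int\rho_n\,d\mu\ll(pn)^\eps\sqrt{n/p},\qquad \mu\{x:\delta_x\le\Delta\}\ll\Delta^{3/2+\eps}/p,
\end{equation}
and
\begin{equation}\label{eq:siegel}
\int\rho_n\,d\mu\gg(pn)^{-\eps}\sqrt{n/p}\qquad(p\nmid n).
\end{equation}

Fix a maximal order $O$. Let $G$ be the algebraic group $B^\times/\Q^\times$ and $K=\prod K_\ell$ the image of $\widehat O^\times$ in $G(\A_f)$. Deuring's correspondence identifies $\X$ with $G(\Q)\backslash G(\A_f)/K$, the stabilizers having order $w_x$.

\begin{lemma}\label{lem:pairs}
Let $m,n<p$, with $n$ prime. Let $I(n,m)$ be the $\mu$-average of the number of linearly independent pairs $\alpha,\beta\in\PP_x^0$ with $Q(\alpha)=n$ and $Q(\beta)=m$. Then $I(n,m)\ll p^{\eps-1}\sqrt{nm}$.
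\end{lemma}
\begin{proof}
The integer $b=\tr(\alpha\beta)/p$ satisfies $b^2<4nm$. Fix it. By Skolem--Noether, the corresponding pairs in $B^0$, if there are any, form one free $G(\Q)$-orbit. The map from $G(\A_f)/K$ to maximal orders is two-to-one. By unfolding, the contribution of $b$ is thus $2/M$ times the number of maximal orders containing one fixed pair $\alpha,\beta$. That number is $\prod_{\ell\ne p}\#T_\ell$, where $T_\ell$ is the set of vertices of the Bruhat--Tits tree at $\ell$ whose orders contain $\alpha$ and $\beta$.

Two vertices at distance $k$ intersect in an Eichler order of level $\ell^k$, in which every commutator has norm divisible by $\ell^k$. By \eqref{eq:comm}, the diameter of $T_\ell$ is at most $e_\ell:=\operatorname{ord}_\ell(4nm-b^2)$.

The vertices containing the maximal order of $\Q_\ell[\alpha]$ lie on a line. As $pn$ is squarefree, $\Z_\ell[\alpha]$ is that maximal order for odd $\ell$, and has index at most $2$ in it for $\ell=2$. So $T_\ell$ lies on a line for odd $\ell$, and $T_2$ lies within distance one of a line. It follows that $\prod\#T_\ell\ll\prod(e_\ell+1)\ll p^\eps$.
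\end{proof}

\section{Theta functions and variance sums}

\subsection{A fundamental domain}
Let $\mathfrak F$ be the standard fundamental domain for $\SL_2(\Z)$. Applying $W$ to the usual domain for $\Gamma_0(p)$ gives the domain
\[
\D=\D_\infty\cup W\mathfrak F,\qquad \D_\infty:=\bigcup_{j=0}^{p-1}\frac{\mathfrak F+j}{p}.
\]
We have $v\ge\sqrt3/2p$ on $\D_\infty$, and the part of $\D$ with $v>1/p$ is a full strip of width one. For any $F\in L^2(\D,du\,dv)$, Bessel's inequality and \eqref{eq:norm} give
\begin{equation}\label{eq:bessel}
\sum_f\Big|\frac M2\,\frac{\langle F,f\rangle}{\|f\|^2}\Big|^2\ll p^{1+\eps}\int_\D|F|^2\,du\,dv .
\end{equation}

\subsection{The fourth moment}
\begin{proposition}\label{prop:fourth}
For every $x\in\X$, we have $\sum_f\varphi_f(x)^4\ll p^{1+\eps}$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:bessel} to $F=\frac2M\sum_f\varphi_f(x)^2f$. By \eqref{eq:pretrace}, the Fourier coefficients of $F|W$ are $O(n^2)$, so $W\mathfrak F$ contributes $O(1)$ to the integral. By \eqref{eq:pretrace} and Parseval, $\D_\infty$ contributes
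\[
\ll\sum_{n\ge1}\Big(r_{xx}(n)^2+\frac{\sigma(n)^2}{p^2}\Big)\frac{e^{-n/p}}n .
\]
This is $O(p^\eps)$ by Lemma \ref{lem:count}(iii).
\end{proof}

\subsection{Ternary theta lifts}
For the rest of this section, let $\Psi:\X\to\mathbb R$ satisfy $\int\Psi\,d\mu=0$. For $j\in\{0,1\}$, define
\[
h_j(z):=\int\Psi(x)\sum_{\beta\in(\PP_x-pj/2)\cap B^0}e\Big(\frac{z\nr\beta}p\Big)\,d\mu(x).
\]

\begin{lemma}\label{lem:rallis}
We have $\int_{\D_\infty}|h_j|^2v^{-1/2}\,du\,dv\ll\LL\,p^{-1/2}\|\Psi\|^2$.
\end{lemma}
\begin{proof}
We use Tamagawa measures on $G(\A)$, $\SL_2(\A)$ and $B^0(\A)$. Let $\omega$ be the Weil representation attached to $(B^0,\nr)$ and to the character of $\A/\Q$ with real component $u\mapsto e(u/p)$. Let $\Phi$ be the product of the Gaussian $e^{-2\pi\nr(\beta)/p}$ and the characteristic function of $(\widehat\PP-pj/2)\cap B^0(\A_f)$, where $\PP\subseteq O$ is the prime above $p$. The theta lift
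\[
\theta(\Psi)(s):=\int_{G(\Q)\backslash G(\A)}\Psi(g)\sum_{\beta\in B^0}\omega(s)\Phi(g^{-1}\beta g)\,dg
\]
has absolute value $2v^{3/4}|h_j(z)|$ at any real element $s$ taking $i$ to $z$.

The data are unramified outside $\Sigma=\{2,p,\infty\}$. The Rallis inner product formula (\cite[Thm.~6.6]{GT}, in the form given in \cite[\S4.7.2]{N1}) says that the $\theta(\varphi_f)$ are pairwise orthogonal, and that
\[
\|\theta(\varphi_f)\|^2=\frac{L^{\Sigma}(\frac12,f)}{\zeta^{\Sigma}(2)}\prod_{\ell\notin\Sigma}\vol(K_\ell)\int_{G(\Q_\Sigma)}\langle g\Phi,\Phi\rangle\langle g\varphi_f,\varphi_f\rangle\,dg ,
\]
where the superscript $\Sigma$ removes the Euler factors in $\Sigma$. We estimate the right hand side.
\begin{itemize}
\item Since $\PP^0$ has $Q$-covolume $\sqrt p/2$, we have $\langle\Phi,\Phi\rangle\asymp p^{-1/2}$.
\item The Tamagawa number of $G$ is $2$, and $[G(\Q_p):K_p]=2$. Hence the compact group $G(\mathbb R)G(\Q_p)K$ has volume $4/M$.
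\item The double coset $K_2\operatorname{diag}(2^k,1)K_2$ has volume $\ll2^k\vol(K_2)$. On it, $\langle g\varphi_f,\varphi_f\rangle\ll(k+1)2^{-k/2}$ by the Ramanujan bound. Also $\langle g\Phi,\Phi\rangle\ll2^{-k}\langle\Phi,\Phi\rangle$, because $\Phi_2$ is supported on $\frac12O_2^0$ and $gO_2^0g^{-1}\cap O_2^0$ has index $2^k$ in $O_2^0$.
\end{itemize}
Summing over $k$ gives $\|\theta(\varphi_f)\|^2\ll\LL p^{-3/2}$, and so $\|\theta(\Psi)\|^2\ll\LL p^{-3/2}\|\Psi\|^2$.

The form $Q$ on $\PP_p^0$ has level $p$, and the data at $2$ fall into finitely many isomorphism classes as $p$ varies. Therefore $v^{3/4}|h_j|$ is invariant under $\Gamma:=\Gamma_0(p)\cap\Gamma(2^a)$ for some absolute $a$, and $|\theta(\Psi)|$ descends to $\Gamma\backslash\mathbb H$. This surface has volume $O(p)$, and the interior of $\D_\infty$ injects into it. The integral in the lemma is thus $O(p\,\|\theta(\Psi)\|^2)$.
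\end{proof}

\subsection{The main estimate}
Put
\[
\omega_f(\Psi):=\int\Psi\varphi_f^2\,d\mu,\qquad V(\Psi):=\sum_f\omega_f(\Psi)^2,\qquad C(n):=\int\Psi s_n\,d\mu .
\]
For $1\le Z\le p$ and a sequence $c$ of polynomial growth, define
\[
\Pi_f(c):=\frac{p}{p+1}\,\frac{\kappa_f}{2D_f(1)}\sum_{n\ge1}\frac{c(n)\lambda_f(n)}{\sqrt n}e^{-4\pi n/Z},\qquad
\|c\|_Z^2:=\sum_{n\ge1}\frac{|c(n)|^2}ne^{-4\pi n/Z}.
\]

\begin{proposition}\label{prop:main}
We have
\begin{align}
\sum_f|\Pi_f(c)|^2&\ll p^{1+\eps}\|c\|_Z^2,\label{eq:high}\\
\sum_f|\omega_f(\Psi)-\Pi_f(C)|^2&\ll p^\eps\LL\,(p/Z)^{1/2}\|\Psi\|^2.\label{eq:low}
\end{align}
\end{proposition}
\begin{proof}
Let $F$ be the restriction of $\sum c(n)q^n$ to the part of $\D$ with $v>1/Z$. Then $\int|F|^2=\|c\|_Z^2/4\pi$, and \eqref{eq:norm} shows that $\frac M2\langle F,f\rangle/\|f\|^2=\kappa_f\Pi_f(c)$. So \eqref{eq:high} follows from \eqref{eq:bessel}.

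By \eqref{eq:pretrace},
\[
\Theta:=\sum_{n\ge1}C(n)q^n=\frac2M\sum_f\kappa_f\,\omega_f(\Psi)f .
\]
Applying \eqref{eq:bessel} to the restriction of $\Theta$ to $v\le1/Z$, we reduce \eqref{eq:low} to
\begin{equation}\label{eq:goal}
\int_{\D,\ v\le1/Z}|\Theta|^2\,du\,dv\ll\LL\,(pZ)^{-1/2}\|\Psi\|^2 .
\end{equation}

Consider first $W\mathfrak F$. The $n$th coefficient of $-\Theta|W$ is $\int\Psi(x)r_{xx}(n)\,d\mu(x)$. Scalar endomorphisms contribute nothing, since $\Psi$ has mean zero, and the others occur only if $\delta_x\le4n$. By \eqref{eq:eichler} and Cauchy--Schwarz, the coefficient is $O(n^3p^{-1/2}\|\Psi\|)$. Hence $W\mathfrak F$ contributes $O(\|\Psi\|^2/p)$, which is acceptable.

Next, write each $\alpha\in\PP_x$ as $pk/2+\beta$ with $k\in\Z$ and $\beta\in B^0$. The set of possible $\beta$ depends only on the parity of $k$, so
\[
\Theta(z)=\sum_{j=0,1}h_j(z)\sum_{k\equiv j\ (2)}e(pk^2z/4).
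\]
On $\D_\infty$ the inner sums are $O(1)$. For $v\le1/Z$ we thus have $|\Theta|^2\ll(Zv)^{-1/2}(|h_0|^2+|h_1|^2)$ there, and Lemma \ref{lem:rallis} gives \eqref{eq:goal}.
\end{proof}

We note two consequences. Adding the two estimates gives
\begin{equation}\label{eq:V}
V(\Psi)\ll p^{1+\eps}\|C\|_Z^2+p^\eps\LL\,(p/Z)^{1/2}\|\Psi\|^2 .
\end{equation}
The case $Z=p$ of \eqref{eq:high} contains the familiar large sieve inequality
\begin{equation}\label{eq:sieve}
\sum_f\Big|\sum_{n\le p}\gamma_n\lambda_f(n)\Big|^2\ll p^{1+\eps}\sum_{n\le p}|\gamma_n|^2 .
\end{equation}
From now on we take $Z\le p^{3/4}$. Since $C(n)\ll n^2\|\Psi\|$, the terms $n\ge p/4$ in $\|C\|_Z$ are then negligible, and \eqref{eq:srho} applies to the others.

\section{Proofs of main results}

\subsection{The spectral gap}
We first show that for $\Psi$ of $\mu$-mean zero and $1\le Y<p/4$,
\begin{equation}\label{eq:schur}
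\sum_{n\le Y}|C(n)|^2\ll p^{\eps-1/2}\,Y J^3\|\Psi\|^2,\qquad J:=1+Y/\sqrt p .
\end{equation}
For any $S\subseteq\X$, Cauchy--Schwarz gives
\[
\sum_{n\le Y}\Big|\int_S\Psi\rho_n\,d\mu\Big|^2\le\Big(\max_{n\le Y}\int_S\rho_n\,d\mu\Big)\Big(\max_{x\in S}\sum_{n\le Y}\rho_n(x)\Big)\|\Psi\|^2 .
\]
We split $\X$ into $O(\log p)$ sets, and bound the two maxima using \eqref{eq:eichler} and Lemma \ref{lem:count}.
\begin{itemize}
\item For $S=\{\delta_x>Y\}$, they are $O(p^\eps\sqrt{Y/p})$ and $O(Y^{1/2}J)$.
\item For $S=\{\Delta/2<\delta_x\le\Delta\}$ with $1\le\Delta\le Y$, they are $O(p^{\eps-1}\Delta^{3/2}J)$ and $O(Y\Delta^{-1/2}J)$.
\end{itemize}
Since $\Delta\le\sqrt p\,J$, this proves \eqref{eq:schur}.

Take $Z=\sqrt p$. Summing \eqref{eq:schur} dyadically gives $\|C\|_Z^2\ll p^{\eps-1/2}\|\Psi\|^2$. By \eqref{eq:V} and the convexity bound,
\begin{equation}\label{eq:Vsharp}
V(\Psi)\ll p^{1/2+\eps}\|\Psi\|^2 .
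\end{equation}

Now let $\Psi$ be a real unit vector in $\ell^2(\X)$ with $\sum_x\Psi(x)=0$. Then $c:=\int\Psi\,d\mu\ll1/p$ and $\|\Psi-c\|^2\ll1/p$, so
\[
\sum_{x,y}P(x,y)\Psi(x)\Psi(y)\le2Nc^2+2V(\Psi-c)\ll p^{\eps-1/2}.
\]
Thus the positive semidefinite matrix $P_0(x,y):=P(x,y)-1/N$ has norm $\nu\ll p^{\eps-1/2}$, and $\nu$ is the second eigenvalue of $P$. By Proposition \ref{prop:fourth},
\begin{equation}\label{eq:chi}
N\sum_yP_0(x,y)^2\le N\nu P_0(x,x)\le N\nu\,\mu(x)^2\Big(1+\sum_f\varphi_f(x)^4\Big)\ll p^{\eps-1/2}.
\end{equation}

For the lower bounds, let $S=\X\cap\mathbb F_p$ and $h=\#S$. The matrix $A_p$ is the permutation $x\mapsto x^p$. In particular $h=\frac M2\int s_1\,d\mu=p^{1/2+o(1)}$. The eigenvectors on which $A_p$ acts by $-1$ vanish on $S$, and there are $(N+h)/2$ others. Since $\sum_\psi\sum_{x\in S}\psi(x)^2=h$, Cauchy--Schwarz gives
\[
\sum_{x,y\in S}P_0(x,y)\ge\frac{2h^2}{N+h}-\frac{h^2}N=(1+o(1))\frac{h^2}N .
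\]
Hence $\nu\gg h/N$. Moreover, some $x\in S$ has $\sum_{y\in S}P_0(x,y)\gg h/N$, and so $N\sum_yP_0(x,y)^2\gg h/N$. This proves Theorem \ref{thm:gap}.

\subsection{The upper bound in Theorem \ref{thm:main}}
For $S\subseteq\X$, put $\Psi=1_S-\mu(S)$ and $P(x,S)=\sum_{y\in S}P(x,y)$. The definition \eqref{eq:P} gives
\begin{equation}\label{eq:PS}
P(x,S)-\mu(S)=\mu(x)\sum_f\varphi_f(x)^2\,\omega_f(\Psi).
\end{equation}
By Proposition \ref{prop:fourth}, this is $O(p^{\eps-1/2}V(\Psi)^{1/2})$. Since $|\Psi|\le1$, we have $|C(n)|\ll p^\eps\sqrt{n/p}$ for $n<p/4$, by \eqref{eq:eichler}. So \eqref{eq:V} gives
\[
V(\Psi)\ll p^\eps\big(Z+\LL\,(p/Z)^{1/2}\big).
\]
With $Z=(p\LL^2)^{1/3}$, we obtain $V(\Psi)\ll p^{1/3+\eps}\LL^{2/3}$. Maximizing over $S$ proves \eqref{eq:upper}.

\subsection{The lower bound in Theorem \ref{thm:main}}
Fix $0<\eta<1/100$, and take $\eps$ small in terms of $\eta$. Set
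\[
Y:=p^{1/3-\eta}\LL^{-2/3},\qquad Z:=Y\LL^2p^{2\eta},
\]
so that $p^{1/7}\le Y\le Z\le p^{3/4}$. In this subsection, $n$ runs over the primes $n\equiv1\pmod4$ in $(Y,2Y]$.

\subsubsection{The test set}
Let $S_n$ be the set of $y$ for which $\PP_y^0$ contains a vector $\alpha$ with $Q(\alpha)=n$, but no vector $\beta$ independent of $\alpha$ with $Q(\beta)\le2Y$. Such an $\alpha$ is primitive. The $S_n$ are therefore disjoint, and $\rho_n=2$ on $S_n$. By Lemma \ref{lem:pairs},
\[
0\le\int\rho_n\,d\mu-2\mu(S_n)\le\sum_{m\le2Y}I(n,m)\ll p^{\eps-1}Y^2\ll p^{-\eta}\sqrt{Y/p}.
\]
Together with \eqref{eq:eichler} and \eqref{eq:siegel}, this shows that
\begin{equation}\label{eq:Sn}
\mu(S_n)=p^{o(1)}\sqrt{Y/p}.
\end{equation}
Put $S=\bigcup_nS_n$ and $\Psi=1_S-\mu(S)$. Then $\|\Psi\|^2\le\mu(S)\ll p^{\eps-1/2}Y^{3/2}$.

\subsubsection{Error estimates}
Define $c(nk^2):=2\mu(S_n)$ for $k\ge1$, and $c(m):=0$ for all other $m$. This is the contribution to $\int_S\rho_m\,d\mu$ of the multiples of the vectors $\alpha$ above. For $m<p/4$, it follows that
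\[
|C(m)-c(m)|\le\sum_nI(n,m)+\mu(S)\int\rho_m\,d\mu\ll p^{\eps-1}Y^{3/2}m^{1/2}.
\]
Applying \eqref{eq:high} to $C-c$, and then \eqref{eq:low}, we obtain
\begin{equation}\label{eq:err}
\sum_f|\omega_f(\Psi)-\Pi_f(c)|^2\ll p^\eps\Big(\frac{Y^3Z}p+\frac{\LL Y^{3/2}}{Z^{1/2}}\Big)\ll Yp^{\eps-\eta}.
\end{equation}

\subsubsection{The main term}
The Hecke relations give $\sum_k\lambda_f(nk^2)k^{-s}=\lambda_f(n)(1+n^{-s})^{-1}D_f(s)$. By Mellin inversion,
\[
\Pi_f(c)=\frac p{p+1}\,\frac{\kappa_f}{D_f(1)}\int_{\Re w=1}\Gamma(w)D_f(1+2w)R_f(w)\,\frac{dw}{2\pi i},
\]
where
\[
R_f(w):=\sum_n\gamma_n(w)\lambda_f(n),\qquad \gamma_n(w):=\frac{\mu(S_n)}{\sqrt n\,(1+n^{-1-2w})}\Big(\frac Z{4\pi n}\Big)^w .
\]
We move the contour to $\Re w=-1/16$, crossing only the pole at $w=0$. In the residue, the factor $D_f(1)$ cancels.

On the new line, $\sum_n|\gamma_n(w)|^2\ll Yp^{\eps-1-\eta/4}$. By the Hecke relations, $R_f(w)^2$ is a linear combination of the $\lambda_f(m)$ with $m\le4Y^2\le p$, whose coefficients have $\ell^2$-norm $O(\sum_n|\gamma_n(w)|^2)$. Thus \eqref{eq:sieve}, \eqref{eq:D4} and Cauchy--Schwarz give
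\[
\sum_f|D_f(1+2w)R_f(w)|^2\ll Yp^{\eps-\eta/4}(1+|w|)^{O(1)} .
\]
Combining this with \eqref{eq:norm}, \eqref{eq:err} and Minkowski's inequality, we find that
\[
\sum_f\Big|\omega_f(\Psi)-\frac p{p+1}\sum_n\mu(S_n)\frac{\kappa_fa_f(n)}{n+1}\Big|^2\ll Yp^{\eps-\eta/4}.
\]
We insert this into \eqref{eq:PS}, bound the error by Proposition \ref{prop:fourth}, and evaluate the main term by \eqref{eq:pretrace}. For every $x$, the result is
\[
P(x,S)-\mu(S)=\frac p{p+1}\sum_n\mu(S_n)\Big(\frac{s_n(x)}{2w_x(n+1)}-\mu(x)\Big)+O\big(p^{\eps-\eta/8}\sqrt{Y/p}\big).
\]

For $x=1728$, the order $O_x$ contains $\Z[i]$ and the Frobenius endomorphism, which has norm $p$. Each $n$ is the norm of eight Gaussian integers, so $s_n(x)\ge8$. There are $\gg Y/\log Y$ primes $n$. By \eqref{eq:Sn}, the main term is therefore
\[
\gg p^{-\eps}\sqrt{Y/p}=p^{-1/3-\eta/2-\eps}\LL^{-1/3},
\]
and it dominates the error. Since $\mu(S)=\#S/N+O(1/p)$ and $\eta$ is arbitrary, \eqref{eq:lower} follows. This completes the proof of Theorem \ref{thm:main}.

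\subsection{The sampler}
Let $\mathcal P$ and $R$ be as in \S\ref{sec:sampler}, with $A\ge3$. Write $m:=\#\mathcal P\asymp R/\log R$.

\subsubsection{Separation of Hecke eigenvalues}
\begin{lemma}\label{lem:sep}
If $A$ is large enough in terms of $\eta$, then there is a set $\mathcal E\subseteq\F$ of size $O(p^\eta)$ such that
\[
\Big|\frac1m\sum_{\ell\in\mathcal P}\lambda_f(\ell)\lambda_g(\ell)-1_{f=g}\Big|\le\frac1{16}\qquad(f\in\F\setminus\mathcal E,\ g\in\F).
\]
\end{lemma}
\begin{proof}
Since the level is prime, no $f\in\F$ is dihedral, and no two are twists of each other. Hence $\sym^2f$ and $f\boxtimes g$ ($f\ne g$) are cuspidal on $\GL_3$ and $\GL_4$ \cite{GJ,R}. Their analytic conductors are $p^{O(1)}$. The former determines $f$ by \cite{R}. The latter determines $\{f,g\}$ by \cite{JS}, because at unramified places its exterior square is $\sym^2f\boxplus\sym^2g$. For each of these representations $\pi$, the number $\lambda_\pi(\ell)=\lambda_f(\ell)\lambda_g(\ell)-1_{f=g}$ lies in $[-4,4]$. Call $\pi$ \emph{bad} if $|\sum_{\ell\in\mathcal P}\lambda_\pi(\ell)|>m/16$. It suffices to show that there are $O(p^\eta)$ bad $\pi$.

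The large sieve of Thorner and Zaman \cite[Thm.~1.1]{TZ} gives an absolute constant $c_0$ such that
\begin{equation}\label{eq:TZ}
\sum_\pi\Big|\sum_{n\le T,\ p\nmid n}b_n\lambda_\pi(n)\Big|^2\ll T^{1+\eps}\sum_{n\le T}|b_n|^2\qquad(T\ge p^{c_0}).
\end{equation}
Take $k=\lceil c_0\log p/\log R\rceil$ and $T=(2R)^k=p^{c_0+o(1)}$. Let $b$ be the characteristic function of the products of $k$ distinct primes of $\mathcal P$. The inner sum is then $e_k$, where $e_j$ denotes the $j$th elementary symmetric function of the $\lambda_\pi(\ell)$.

Let $\pi$ be bad. To bound $|e_k|$ from below, we may change all signs and assume that $e_1>m/16$. We claim that $je_j\ge\frac m{32}e_{j-1}>0$ for $1\le j\le k$. If this holds below $j$, then $e_{j-i}\le(32k/m)^{i-1}e_{j-1}$, and Newton's identities give
\[
je_j\ge m\,e_{j-1}\Big(\frac1{16}-\sum_{i\ge2}4^i(32k/m)^{i-1}\Big).
\]
Since $k/m\to0$, the claim follows by induction. Thus $|e_k|\ge(m/32)^k/k!$. By \eqref{eq:TZ}, the number of bad $\pi$ is
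\[
\ll T^{1+\eps}\,\frac{m^k}{k!}\,\frac{k!^2}{(m/32)^{2k}}\le T^\eps\Big(\frac{2048Rk}m\Big)^k=p^{c_0\eps+c_0/A+o(1)} .\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:sampler}}
(i) Extend $A_\ell$ by zero to a matrix indexed by $\mathbb F_{p^2}$; supersingularity can be tested in polynomial time by point counting. For $x\in\X$, the entry $A_\ell(x,y)$ is $\sqrt{w_y/w_x}$ times the multiplicity of $y$ as a root of the $\ell$th modular polynomial specialized at $x$. So each row has at most $\ell+1$ nonzero entries. Their sorted list can be computed by randomized root finding in time $(\ell\log p)^{O(1)}$, with failure probability below any fixed power of $1/p$. The list is unique, so this computation can be run coherently and its work space erased. Sparse Hamiltonian simulation \cite{BCK} then implements each of the commuting factors $\exp(it_\ell\ell^{-1/2}A_\ell)$, with error $p^{-11}$, in polynomial time.

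(ii) If real numbers $\theta_\ell\in[-8,8]$ satisfy $\sum_\ell\theta_\ell^2\ge m/2$, then
\begin{equation}\label{eq:dephase}
0\le\E_t\,e^{i\sum_\ell t_\ell\theta_\ell}=\prod_\ell\cos(\theta_\ell/8)\le e^{-m/256}\le p^{-10}.
\end{equation}
Decompose $U_t|x\rangle=\xi_t+\xi_t'+\xi_t''$ into its components along the $\psi_f$ with $f\notin\mathcal E$, the $\psi_f$ with $f\in\mathcal E$, and $\psi_0$. Thus
\[
\xi_t=\sum_{f\notin\mathcal E}e^{i\sum_\ell t_\ell\lambda_f(\ell)}\psi_f(x)\psi_f .
\]
By Cauchy--Schwarz and Proposition \ref{prop:fourth},
\begin{equation}\label{eq:exc}
\sum_y|\xi'_t(y)|^2=\sum_{f\in\mathcal E}\psi_f(x)^2\ll p^{-1/2+\eta},\qquad \sum_y|\xi''_t(y)|^2=\mu(x)\ll p^{-1}.
\end{equation}
Discarding $\xi_t''$ therefore changes $P_t(x,\cdot)$ by $O(p^{-1/2})$ in $\ell^1$. By Lemma \ref{lem:sep}, the estimate \eqref{eq:dephase} applies to $\theta_\ell=\lambda_f(\ell)-\lambda_g(\ell)$ whenever $f\notin\mathcal E$ and $g\ne f$. Hence
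\[
\E_t|\xi_t(y)+\xi'_t(y)|^2=\sum_{f\notin\mathcal E}\psi_f(x)^2\psi_f(y)^2+\E_t|\xi'_t(y)|^2+O(p^{-8}).
\]
By \eqref{eq:exc}, this differs from $P(x,\cdot)$ by $O(p^{-1/2+\eta})$ in $\ell^1$.

(iii) Expand $\E_t\sum_y|\xi_t(y)|^4$ as a sum over $f_1,\dots,f_4\notin\mathcal E$. The phases are $\theta=\lambda_{f_1}+\lambda_{f_2}-\lambda_{f_3}-\lambda_{f_4}$. Suppose that the multisets $\{f_1,f_2\}$ and $\{f_3,f_4\}$ differ. Then $\theta=\sum_fn_f\lambda_f$, with $\sum n_f^2\ge2$ and $\sum|n_f|\le4$. Lemma \ref{lem:sep} gives $\sum_\ell\theta_\ell^2\ge m$, so \eqref{eq:dephase} applies. Bounding the remaining terms by positivity and using \eqref{eq:chi}, we obtain
\[
\E_t\sum_y|\xi_t(y)|^4\le2\sum_yP(x,y)^2+O(p^{-6})=\frac{2+o(1)}N .
\]
Finally, $P_t(x,y)\le2|\xi_t(y)|^2+2|\xi'_t(y)+\xi''_t(y)|^2$. By \eqref{eq:exc} and Cauchy--Schwarz,
\[
\E_t\sum_yP_t(x,y)a(t,y)\le2\Big(\frac{2+o(1)}N\,\E_t\sum_ya(t,y)^2\Big)^{1/2}+O(p^{-1/2+\eta}).
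\]
Since $a^2\le a$ and $2\sqrt2<3$, the proof is complete.

\end{document}
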